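\documentclass[aps,pra,twocolumn,a4paper,amsmath,amssymb]{revtex4}

\newcommand{\Ld}{\mathcal{L}^\dagger}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\trace}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Dissipation-induced squeezing with Heisenberg scaling for even and odd particle numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that one-body dissipation combined with a two-body Hamiltonian produces steady-state number squeezing with Heisenberg scaling, $\xi_R^2=O(1/N)$, for either parity of the particle number $N$ and in the presence of thermal noise. The squeezing jump operator alone owes this scaling to a dark state that exists only for even $N$, and it gives $\ln N/N$ for odd $N$. We prove an explicit sufficient criterion, which interacting bosons in a double well satisfy above a threshold tunneling. In an exactly solvable case, the limit of $N\xi_R^2$ can be brought down to about $3.6$ for both parities. On any connected lattice, an extension of the scheme gives Heisenberg scaling for every pair of sites in a time $O(\ln N)$. In three dimensions and at large filling, it yields a condensate whose on-site number variance is of order one, uniformly in the lattice size.
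\end{abstract}

\maketitle

\section{Introduction}

A reservoir with suitably chosen couplings can prepare an entangled state from any initial condition and then maintain it \cite{Diehl08,Kraus08,Verstraete09,Krauter11}. Squeezed states are natural targets because they improve interferometers. The improvement is measured by the Wineland parameter $\xi_R^2$ \cite{Wineland92}, whose best possible scaling with the particle number is the Heisenberg scaling $1/N$. Watanabe and M\"akel\"a proposed a one-body jump operator that squeezes two-mode Bose systems \cite{WM12,Caballar14}. They obtained the variances from a truncation scheme, found numerically that the on-site interaction reduces the purity while tunneling matters little, and treated a lattice in mean-field theory. The same dissipator describes atoms in squeezed light \cite{Agarwal90,Bai21} and in driven cavities \cite{DallaTorre13}.

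For even $N$, this dissipator has a dark state whose $\xi_R^2$ can approach $2/(N+2)$. For odd $N$ it has none, and strong squeezing is also very sensitive to thermal noise \cite{Groszkowski22}. Barberena and Rey showed that the optimum for odd $N$ is only $\xi_R^2\simeq\ln N/2N$ \cite{Barberena24}. A tuned drive restores a dark state \cite{Agarwal90}, but only if the parity is known. Recent adaptive \cite{Pocklington25} and multi-ensemble \cite{Mamaev24,Chu25} schemes are also built around dark states. Twisting Hamiltonians have been combined with collective dissipation \cite{Lee14,Kashiwamura18}, but to our knowledge this has not been shown to remove the logarithm.

In this paper, we prove that Heisenberg scaling can be had without a dark state. The logarithm comes from a slowly decaying tail of the number distribution, and a two-body Hamiltonian changes the exponent of this tail. We obtain an open set of parameters in which $\xi_R^2=O(1/N)$ for both parities, with thermal noise and dephasing included. We then extend the result to arbitrary lattices. No truncation or mean-field approximation is used.

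The criterion applies in particular to the double-well Hamiltonian of Ref.~\cite{WM12}, $\hat H_{\rm BH}=-2J\hat S_x+U\hat S_z^2$, with tunneling $J$ and on-site interaction $U$. The spin operators are $\hat S_x+i\hat S_y=\hat a_1^\dagger\hat a_2$ and $\hat S_z=(\hat a_1^\dagger\hat a_1-\hat a_2^\dagger\hat a_2)/2$. We write $S=N/2$, $\hat m=\hat S_z$, and $(\hat x,\hat y,\hat z)=\hat{\mathbf S}/S$. The letters $C$ and $\kappa$ denote positive constants that do not depend on $N$ and may change from line to line.

\section{Two-mode Squeezing\label{sec_two}}

We begin with $N$ bosons in two modes, governed by
\begin{align}
\frac{\partial\hat\rho}{\partial t}=\mathcal L\hat\rho
=&-i[\hat H,\hat\rho]+\Gamma(1+n_T)\mathcal D[\hat c]\hat\rho\nonumber\\
&+\Gamma n_T\mathcal D[\hat c^\dagger]\hat\rho+\Gamma_\phi\mathcal D[\hat m]\hat\rho,
\label{master}
\end{align}
where $\mathcal D[\hat c]\hat\rho=\hat c\hat\rho\hat c^\dagger-\{\hat c^\dagger\hat c,\hat\rho\}/2$. Here, $n_T\ge0$ is the thermal occupation of the reservoir and $\Gamma_\phi\ge0$ is a dephasing rate. The jump operator is
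\begin{equation}
\hat c=\hat S_z-i\zeta\hat S_y=\hat m-ig\hat y,\qquad g=\zeta S,
\end{equation}
with $0<\zeta<1$. In the notation of Ref.~\cite{WM12}, $\zeta=(1-\epsilon)/(1+\epsilon)$ and $\Gamma=4\gamma(1+\epsilon)^2$. We take
\begin{equation}
\hat H=U\hat m^2-\frac\lambda2\{\hat m,\hat y\}+\hat W,\quad \hat W=-K\hat x+K_2\hat y^2.
\label{ham}
\end{equation}
For $\lambda=K_2=0$ and $K=NJ$, this is $\hat H_{\rm BH}$. The $\lambda$ term is two-axis twisting \cite{Kitagawa93}. We keep $g,\Gamma>0$ and $n_T,\Gamma_\phi,U,\lambda,K,K_2$ fixed as $N$ grows.

Let $\partial=i[\hat m,\cdot\,]$ and $\delta=i[\hat y,\cdot\,]$, so that
\begin{equation}
\partial\hat x=-\hat y,\quad\partial\hat y=\hat x,\quad\delta\hat m=-\hat x,\quad\delta\hat x=\hat m/S^2.
\label{deriv}
\end{equation}
Expanding the dissipators, we find that an observable evolves with
\begin{align}
\Ld\hat O=&\ \frac A2\partial^2\hat O+\frac B2\delta^2\hat O-\frac a2\{\hat y,\partial\hat O\}\nonumber\\
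&+\frac b2\{\hat m,\delta\hat O\}+i[U\hat m^2+\hat W,\hat O],
\label{adjoint}
\end{align}
where
\begin{align}
A&=\Gamma(1+2n_T)+\Gamma_\phi,& a&=\Gamma g+\lambda,\nonumber\\
B&=\Gamma g^2(1+2n_T),& b&=\Gamma g-\lambda.
\label{rates}
\end{align}
The rates $A$ and $a$ describe the diffusion and damping of the relative phase, and $B$ and $b$ those of the number difference.

The steady state is unique for any $\hat H$. To see this, write $\hat c=\sqrt{1-\zeta^2}\,\hat G\hat m\hat G^{-1}$ with $\hat G=e^{\chi\hat S_x}$ and $\tanh\chi=\zeta$ \cite{Agarwal90,WM12}. The eigenvectors of $\hat c$ are $\hat G|m\rangle$. No two of them are orthogonal, since $\hat G^2$ has positive elements in the Fock basis. The support of a steady state is invariant under $\hat c$ and so contains one of these vectors. If there were two steady states, the positive and negative parts of their difference would be stationary and have orthogonal supports, which is impossible. A unique steady state attracts all initial states \cite{Schirmer10}. Exchange symmetry of the modes gives $\av{\hat S_y}=\av{\hat S_z}=0$ in this state, and we measure its squeezing by
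\begin{equation}
\xi_R^2\equiv\frac{N\av{\hat S_z^2}}{\av{\hat S_x}^2}=\frac4N\frac{\av{\hat m^2}}{\av{\hat x}^2}.
\end{equation}

Our main two-mode result is the following. If
\begin{equation}
p\equiv\frac{(a+b)(Ab+4KU)}{Ab^2+4U^2B}>3,
\label{criterion}
\end{equation}
then for all sufficiently large $N$, even or odd, the steady state obeys
\begin{equation}
\av{\hat S_z^2}\le C,\qquad\av{\hat S_x}\ge N/C,\qquad\xi_R^2\le C/N.
\label{result}
\end{equation}
This scaling is optimal, because the uncertainty relation gives $\xi_R^2\ge1/N$ in every state. We prove Eq.~\eqref{result} by the Lyapunov method \cite{Khasminskii12}, constructing a Hermitian operator $\hat V$ with
\begin{equation}
\Ld\hat V\le C-\kappa\hat m^2.
\label{lyap}
\end{equation}
Since $\av{\Ld\hat V}=0$ in the steady state, this bounds $\av{\hat m^2}$. The bound on $\av{\hat S_x}$ then follows from Eq.~\eqref{contrast} of Appendix~\ref{app_int}, which holds for any Hamiltonian.

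We first consider $U=0$. Then $p=1+a/b$, and the criterion reads
\begin{equation}
a>2b>0,\quad\text{that is,}\quad\Gamma g/3<\lambda<\Gamma g.
\label{twist}
\end{equation}
It does not involve the noise or the tunneling. We take $\hat V=\hat m\,h(\hat x)\,\hat m$ with a polynomial $h$. Equations \eqref{deriv} and \eqref{adjoint} give $\Ld\hat V=\hat m\,\widehat{\cT h}\,\hat m+O_1$, where $O_1$ is at most linear in $\hat m$ (see Appendix~\ref{app_order}) and
\begin{equation}
\cT h=\frac A2(y^2h''-xh')+(ay^2+bz^2)h'-2bxh.
\end{equation}
For $h_0=e^{-\theta x}$ with $\theta=4b/A$, we get
\begin{equation}
\cT h_0=-\theta\left[(a-2b)y^2+bz^2\right]h_0.
\label{Th0}
\end{equation}
Under Eq.~\eqref{twist}, this is negative on the unit sphere except at $x=\pm1$. At those two points, $\cT[(1-x^2)h_0]=Ah_0>0$. Hence, for small $\eta>0$, the function $h=[1-\eta(1-x^2)]h_0$ satisfies $h>0$ and $\cT h<0$ on the whole sphere. So does a Taylor polynomial of sufficiently high order. The rules of Appendix~\ref{app_order} now give Eq.~\eqref{lyap} together with $\hat m^2/C\le\hat V\le C\hat m^2$. Therefore, for every initial state,
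\begin{equation}
\av{\hat S_z^2}_t\le C\left(1+N^2e^{-\kappa t}\right).
\label{decay}
\end{equation}

For $t\ge(2/\kappa)\ln N$ the variance is thus bounded. At these times $\av{\hat x}_t$ tends to $I_1(2a/A)/I_0(2a/A)>0$ as $N\to\infty$, where $I_k$ is a modified Bessel function (Appendix~\ref{app_limit}). Heisenberg scaling is therefore reached in a time $O(\ln N)$. With the same reservoir, no Hamiltonian improves this order for all initial states. Indeed, $\mathcal L\hat 1=2\Gamma g\hat x\le2\Gamma g$, so the completely mixed state evolves with $\hat\rho(t)\le e^{2\Gamma gt}/(N+1)$. A bounded $\av{\hat m^2}$ requires a Fock state with population of order one, and hence $2\Gamma gt\ge\ln N-C$. A rotation by $\pi/2$ about the $x$ axis turns these statements into statements about phase squeezing.

The threshold \eqref{twist} is sharp. Set $U=K=K_2=0$ and suppose that the steady-state $\av{\hat m^2}$ stays bounded along some sequence $N\to\infty$. A subsequence of the states then converges to a state of a rotor with $\hat m=-i\partial/\partial\phi$, $x=\cos\phi$, and $y=\sin\phi$. Its wave functions are periodic for even $N$ and antiperiodic for odd $N$. The sum rule \eqref{sumrule} of Appendix~\ref{app_limit}, applied to Eq.~\eqref{Th0}, gives
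\begin{equation}
4b(a-2b)\av{\hat d^\dagger y^2h_0\hat d}=(AB-ab)\av{x^2h_0},
\label{sharp}
\end{equation}
where $\hat d=\hat m-i(a/A)y$. By Eq.~\eqref{rates}, $AB\ge ab$, with equality only for $\lambda=n_T=\Gamma_\phi=0$. If Eq.~\eqref{twist} fails, the left-hand side is not positive, so these three parameters must vanish. Then $a=b>0$, and Eq.~\eqref{sharp} forces $\hat d$ to annihilate the state. The only solution is $e^{g\cos\phi}$, which is periodic. Outside the range \eqref{twist}, the variance therefore diverges, with the single exception of the noiseless dark state at $\lambda=0$ and even $N$.

Next, we discuss a family of exact steady states, which shows the meaning of $p$ and gives an explicit prefactor. Let $n_T=\Gamma_\phi=0$ and
\begin{equation}
\hat H=U\hat c^\dagger\hat c-K_0\hat x,\qquad K_0\ne0.
\label{lamb}
\end{equation}
The first term has the form of the Lamb shift of a detuned reservoir. Since $\hat c^\dagger\hat c=\hat m^2+g^2\hat y^2-g\hat x$, this is a special case of Eq.~\eqref{ham}. With $\Lambda=U-i\Gamma/2$ and $\nu=K_0/g\Lambda$, Eq.~\eqref{criterion} gives $p=2+2\,\mathrm{Re}\,\nu$. The steady state is
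\begin{equation}
\hat\rho\propto\hat\Psi\hat\Psi^\dagger,\qquad\hat\Psi=\hat Gf(\hat m)\hat G^{-1},
\end{equation}
where
\begin{equation}
(2m+2+\nu)f(m+1)=(2m-\nu)f(m).
\label{recur}
\end{equation}
For $U=0$, where $p=2$, this is the solution of Bai and An \cite{Bai21}, who build on Ref.~\cite{Agarwal90}. We verify it in general by an argument of the coherent-absorber type \cite{Stannigel12}. The operators $\hat G^{-1}\hat c^\dagger\hat c\hat G$ and $\hat G^{-1}\hat c\hat c^\dagger\hat G$ are the products of $(1+\zeta^2)\hat m+2ig\hat y$ and $\hat m$ in the two orders. Also, $\langle m\pm1|i\hat y|m\rangle=\pm\langle m\pm1|\hat x|m\rangle$. Equation \eqref{recur} is therefore equivalent to
\begin{equation}
(\Lambda\hat c^\dagger\hat c-K_0\hat x)\hat\Psi=\hat\Psi(\Lambda\hat c\hat c^\dagger+K_0\hat x).
\end{equation}
Because $[\hat c,\hat\Psi]=0$, we obtain $\mathcal L(\hat\Psi\hat\Psi^\dagger)=(\Gamma-i\Lambda+i\Lambda^*)\hat\Psi\hat c\hat c^\dagger\hat\Psi^\dagger=0$.

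As $\nu$ is not real, $f$ has no zeros, and $|f(m)|^2\sim|m|^{-p}$ at large $|m|$. The norms of $\hat G^{\pm1}$ are bounded in $N$. Thus $\av{\hat c^\dagger\hat c}$ equals $\sum m^2|f|^2/\sum|f|^2$ up to bounded factors. It follows that $\av{\hat m^2}$ is bounded if and only if $p>3$, so the criterion is sharp in this family as well.

For $p>3$, both $\hat\Psi$ and $\hat c\hat\Psi$ converge in the Hilbert-Schmidt norm as $N\to\infty$, because $\hat G^{\pm1}\to e^{\pm g\cos\phi}$ strongly. Integration by parts shows that $f(m)=\int_0^{2\pi}\sin^\nu(u/2)e^{-imu}du$ solves Eq.~\eqref{recur} for both integer and half-integer $m$. For either parity, the limiting kernel is then
\begin{equation}
\Psi(\phi,\phi')\propto e^{g(\cos\phi-\cos\phi')}\sin^\nu\frac{\phi-\phi'}2
\end{equation}
for $0<\phi-\phi'<2\pi$. The operator $\hat c$ multiplies it by $-(i\nu/2)\cot[(\phi-\phi')/2]$. We choose $K_0$ so that $\mathrm{Re}\,\nu=1$, which gives $|\nu|^2=1+\Gamma^2/4U^2$. The integrals now factorize. With $r=I_1(2g)/I_0(2g)$, we find
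\begin{gather}
\av{\hat x}=\frac{r(2-r/2g)}{1+r^2},\qquad\av{\hat y^2}=\frac{r(2-r/g)}{2g(1+r^2)},\nonumber\\
\av{\hat c^\dagger\hat c}=\frac{|\nu|^2}4\,\frac{1-r^2}{1+r^2},
\end{gather}
and hence
\begin{equation}
\lim_{N\to\infty}N\xi_R^2=\frac{(1+r^2)\left[|\nu|^2(1-r^2)+4gr\right]}{r^2(2-r/2g)^2}.
\end{equation}
At $g=0.8$ we have $r\simeq0.620$, and the limit is approximately $3.60+0.21\,\Gamma^2/U^2$. Without a Hamiltonian, the optimal $N\xi_R^2$ for odd $N$ is about $5.2$ at the sizes studied in Ref.~\cite{Groszkowski22} and grows without bound \cite{Barberena24}.

We now turn to the Bose-Hubbard Hamiltonian and to general $U\ne0$, where we have no exact solution. Appendix~\ref{app_int} constructs an operator $\hat V$, quartic in $\hat m$, such that
\begin{equation}
\Ld\hat V=-\tilde B\left[(p-3)(1-\hat z^2)+2\hat z^2\right]\hat m^2+O_1,
\label{quartic}
\end{equation}
with $\tilde B=B+Ab^2/4U^2$. For $p>3$ this implies Eq.~\eqref{lyap} and completes the proof of Eq.~\eqref{result}. For the master equation of Ref.~\cite{WM12}, which has $\hat H=\hat H_{\rm BH}$ and $n_T=\Gamma_\phi=0$, the criterion becomes
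\begin{equation}
16\,JU>\zeta\left(\Gamma^2+12U^2\right).
\label{bh}
\end{equation}
Interaction alone lowers $p$ below $2$, and tunneling alone leaves $p=2$. Together they give Heisenberg scaling at any non-zero $U/\Gamma$. Since $p$ is linear in $K$, a larger $|J|$ also compensates for any fixed $n_T$ and $\Gamma_\phi$.

Note that changing $N$ while keeping the coefficients of the spin operators fixed multiplies $g$, $\lambda$, and $K$ by a common factor. This leaves $p$ unchanged, and our estimates are locally uniform in that factor. The particle number therefore needs to be known only up to a constant factor.

\section{Lattice System\label{sec_lat}}

Finally, we consider $N$ bosons on a connected graph with $M\ge2$ sites and $U=0$. The filling $\bar n=N/M$ need not be an integer. We define $\hat m_i=\hat n_i-\bar n$ and
\begin{align}
\hat X&=\frac1{2\bar n}\sum_{\langle i,j\rangle}(\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i),\nonumber\\
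\hat y_i&=\frac1{2i\bar n}\sum_{j\sim i}(\hat a_i^\dagger\hat a_j-\hat a_j^\dagger\hat a_i),
\end{align}
where $j\sim i$ runs over the neighbors of $i$. Reference~\cite{WM12} assigns a jump operator to each bond. We assign one to each site and take
\begin{equation}
\hat c_i=\hat m_i-ig\hat y_i,\quad\hat H=-K\hat X-\frac\lambda2\sum_i\{\hat m_i,\hat y_i\}.
\end{equation}
Each site has the three dissipators of Eq.~\eqref{master}. The constant $\bar n$ in $\hat m_i$ drops out because $\sum_i\hat y_i=0$. The generator $\Ld$ is $-iK[\hat X,\cdot\,]$ plus the first four terms of Eq.~\eqref{adjoint} summed over sites, with $\partial_i=i[\hat m_i,\cdot\,]$ and $\delta_i=i[\hat y_i,\cdot\,]$. For $M=2$, we recover Sec.~\ref{sec_two} with doubled rates.

The same condition \eqref{twist} is sufficient on every graph. For large $N$ and every initial state, it gives
\begin{equation}
\sum_i\av{(\hat n_i-\bar n)^2}_t\le C\left(1+N^2e^{-\kappa t}\right),
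\label{latdecay}
\end{equation}
with constants that may depend on the graph. Moreover, uniformly in $t\ge(2/\kappa)\ln N$ and in the initial state,
\begin{equation}
\frac{\av{\hat a_i^\dagger\hat a_j}_t}{\bar n}\to\int\cos(\phi_i-\phi_j)\,d\mu
\label{coh}
\end{equation}
as $N\to\infty$. Here, $d\mu\propto e^{\beta X}d^M\phi$ is the Gibbs distribution of the classical XY model, with $X=\sum_{\langle i,j\rangle}\cos(\phi_i-\phi_j)$ and $\beta=2a/A$. The integral is positive: all terms in its expansion in powers of $\beta X$ are non-negative, and a path from $i$ to $j$ gives a positive one. Every pair of sites thus has Heisenberg scaling,
\begin{equation}
\xi_{R,ij}^2\equiv\frac{2\bar n\av{(\hat n_i-\hat n_j)^2}}{\av{\hat a_i^\dagger\hat a_j+\hat a_j^\dagger\hat a_i}^2}\le\frac C{\bar n}.
\end{equation}

To prove Eq.~\eqref{latdecay}, we replace $h$ by a real symmetric matrix $\sP$ acting on $\mathcal E=\{v\in\mathbb R^M:\sum_iv_i=0\}$ and set $\hat V=\sum_{ij}\hat m_i\hat\sP_{ij}\hat m_j$. At uniform density, the counterpart of $\cT h$ is
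\begin{equation}
\cT\sP=\frac A2\nabla^2\sP+a\nabla X\cdot\nabla\sP-b(\sH\sP+\sP\sH).
\label{TP}
\end{equation}
The derivatives act on the phases, and $\sH$ is the Hessian of $-X$. This elliptic operator is self-adjoint with respect to $\mu$. The quantity $-\int\trace(\sP\cT\sP)d\mu$ is the sum over the columns $v$ of $\sP$ of
\begin{equation}
q(v)=\frac A2\|\nabla v\|^2+2b\int v\cdot\sH v\,d\mu,
\end{equation}
where $\|\cdot\|$ is the norm of $L^2(\mu)$. The matrix $\sH$ is not positive. However, with $Dv=\nabla\cdot v+\beta v\cdot\nabla X$, two integrations by parts give the identity behind the Helffer-Sj\"ostrand method \cite{Helffer94},
\begin{equation}
\|Dv\|^2=\int\Big(\sum_{ij}\partial_iv_j\,\partial_jv_i+\beta\,v\cdot\sH v\Big)d\mu.
\end{equation}
The first term on the right is at most $\|\nabla v\|^2$, so
\begin{equation}
q(v)\ge\frac1\beta\left[(a-2b)\|\nabla v\|^2+2b\|Dv\|^2\right].
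\label{qpos}
\end{equation}
The right-hand side vanishes only if $v$ is constant and $v\cdot\nabla X=0$ everywhere. On a connected graph this forces $v=0$ for $v\in\mathcal E$. Hence $\cT$, which has a discrete spectrum, is strictly negative. For a constant symmetric matrix $\sR$ on $\mathcal E$, there is then a unique smooth solution $\sP_\sR$ of $\cT\sP_\sR=-\sR$. In Appendix~\ref{app_lat}, we extend this stability at uniform density to all densities and obtain Eq.~\eqref{latdecay}. Equation \eqref{coh} is proved in Appendix~\ref{app_limit}.

For $K=0$, the number fluctuations at large filling can be found exactly. Appendix~\ref{app_limit} shows that any sequence of steady states obeys
\begin{equation}
\lim_{N\to\infty}\av{\hat m\cdot\sR\hat m}=\int\trace\Big(\frac\beta4\sR\sH+s\,\sH\sP_\sR\sH\Big)d\mu,
\label{cov}
\end{equation}
where $s=B-ab/A$. The limit does not depend on $N$ modulo $M$, so there is no commensurability effect in these fluctuations. We also prove that
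\begin{equation}
\lim_{N\to\infty}\av{\hat m\cdot\sR\hat m}\le C\left[M\,\trace(\sR\sL^{-1}\sR)\right]^{1/2},
\label{uniform}
\end{equation}
where $\sL$ is the graph Laplacian on $\mathcal E$. In this bound, $C$ depends on the graph only through its largest coordination number. The choice $\sR=\sL$ shows that $\av{(\hat n_i-\hat n_j)^2}$, averaged over the bonds, is bounded uniformly in $M$.

As an example, take the three-dimensional periodic cubic lattice with even side length. There, $\ell=M^{-1}\trace\,\sL^{-1}$ is bounded and tends to about $0.253$ for large $M$. Equation \eqref{cov} is translation invariant, so Eq.~\eqref{uniform} with $\sR=1$ gives
\begin{equation}
\lim_{N\to\infty}\av{(\hat n_i-\bar n)^2}\le C\sqrt\ell
\end{equation}
at each site. The infrared bound \cite{FSS76} states that $M^{-2}\sum_{ij}\int\cos(\phi_i-\phi_j)d\mu\ge1-2\ell/\beta$. By Eq.~\eqref{coh}, the condensate fraction therefore obeys
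\begin{equation}
\lim_{N\to\infty}\frac1{NM}\sum_{ij}\av{\hat a_i^\dagger\hat a_j}\ge1-\frac{A\ell}a.
\end{equation}
For $a/A>0.26$ and large $M$, local dissipation thus stabilizes long-range phase order with an on-site number variance of order one. A coherent state would have a variance of order $\bar n$.

\section{Conclusion}

We have shown that the squeezing jump operator gives Heisenberg scaling for both parities, and with a noisy reservoir, whenever Eq.~\eqref{criterion} holds. In a double well, ordinary tunneling and interaction are enough. With two-axis twisting, the state is reached in logarithmic time, and the scheme extends to any connected lattice.

Several limitations remain. The noiseless dark state at even $N$ still has the smaller prefactor. We have proved the necessity of the criterion only in the two cases stated in Sec.~\ref{sec_two}, and we have not bounded the preparation time for $U\ne0$. The lattice results assume $U=0$ and take the limit of large filling before that of large size. Particle loss is not included.

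\appendix

\section{Operator ordering at large $N$\label{app_order}}

We treat $M$ sites, with $\bar n=S$ for two modes. The operators $\hat a_i^\dagger\hat a_j/\bar n$ are bounded uniformly in $N$. We write $O_k$ for a polynomial of fixed degree in these operators and the $\hat m_i$, with bounded coefficients and at most $k$ factors $\hat m_i$ in each term. We set $O_{-1}=O_0/N$ and $\hat Q=\sum_i\hat m_i^2$. Three rules are used.

(i) Reordering the factors of $O_k$ changes it by $O_{k-1}$. Indeed, $[\hat m_i,O_0]=O_0$ and $[O_0,O_0]=O_{-1}$, while $\hat m_i/\bar n=O_0$ implies $O_k/N=O_{k-1}$. In particular, $\partial_iO_k=O_k$ and $\delta_iO_k=O_{k-1}$.

(ii) Moving $\hat m_i$ to the right gives $|\av{O_1}|\le C(1+\av{\hat Q}^{1/2})$ in every state. Thus a Hermitian $O_1$ obeys $O_1\le\eta\hat Q+C_\eta$ for any $\eta>0$.

(iii) Let $f$ be a real polynomial on the sphere $\Sigma=\{\alpha\in\mathbb C^M:|\alpha|^2=M\}$, invariant under a global phase. Let $\hat f$ be any Hermitian ordering of it, with $\alpha_i\to\hat a_i/\sqrt{\bar n}$. Then
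\begin{equation}
\hat f=\int_\Sigma f(\alpha)|\alpha\rangle\langle\alpha|\,d\alpha+O(1/N)
\label{toeplitz}
\end{equation}
in norm, where $|\alpha\rangle$ is the $N$-particle condensate in the mode $\alpha$ and $\int|\alpha\rangle\langle\alpha|d\alpha=1$. This follows by writing the anti-normally ordered monomials as integrals over Glauber coherent states, projecting on $N$ particles, and integrating over the radius. Consequently, if $f>0$ on $\Sigma$, then $\hat f\ge\kappa$ for large $N$. The same holds for positive definite matrix-valued $f$.

\section{Expectation values of $\hat S_z^2$ and $\hat S_x$ in the presence of interaction\label{app_int}}

We first derive Eq.~\eqref{quartic}. From Eqs.~\eqref{deriv} and \eqref{adjoint},
\begin{align}
\Ld\hat m&=-\frac b2\{\hat m,\hat x\}-\partial\hat W-\frac B{2S^2}\hat m,\nonumber\\
\Ld\hat y&=U\{\hat m,\hat x\}-\frac A2\hat y-\frac a2\{\hat x,\hat y\}+\frac K{S^2}\hat m.
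\end{align}
The terms $\{\hat m,\hat x\}$ cancel for $\hat Y=\hat m+\eta\hat y$ with $\eta=b/2U$. We define $\tilde K=K+A\eta/2$ and
\begin{equation}
\hat F=-\tilde K\hat x+(K_2+a\eta/2)\hat y^2.
\end{equation}
Then $\tilde B=B+A\eta^2$, $p=(a+b)\tilde K/U\tilde B$, and
\begin{align}
\Ld\hat Y=&-\partial\hat F+(K\eta-B/2)\hat m/S^2,\nonumber\\
\Ld\hat F=&\ U\{\hat m,\partial\hat F\}+\frac A2\partial^2\hat F-\frac a2\{\hat y,\partial\hat F\}\nonumber\\
&-b\tilde K\hat z^2+O_{-1}.
\end{align}
Equation \eqref{adjoint} also yields the product rule
\begin{align}
\Ld(\hat O^2)=&\ \{\hat O,\Ld\hat O\}+A(\partial\hat O)^2+B(\delta\hat O)^2\nonumber\\
&+i\Gamma g[\delta\hat O,\partial\hat O].
\label{product}
\end{align}
We apply it to $\hat Y$, for which $\partial\hat Y=\eta\hat x$ and $\delta\hat Y=-\hat x$. For $\hat E=\hat Y^2+\hat F/U$, the terms $\{\hat m,\partial\hat F\}$ cancel and leave
\begin{align}
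\Ld\hat E=&\ \tilde B(\hat x^2-\hat z^2)+\frac A{2U}\partial^2\hat F\nonumber\\
&-\frac{a+b}{2U}\{\hat y,\partial\hat F\}+O_{-1}.
\end{align}
Now $\hat E=\hat m^2+O_1$, $\partial\hat E=2\eta\hat x\hat m+O_0$, and $\delta\hat E=-2\hat x\hat m+O_0$. A second use of Eq.~\eqref{product} gives $\Ld(\hat E^2)=\hat m\hat u\hat m+O_1$, with
\begin{equation}
u=\tilde B(6x^2-2z^2)+\frac AU\partial^2F-\frac{2(a+b)}Uy\,\partial F.
\end{equation}
On functions, $\partial$ is the derivative with respect to the azimuthal angle. The azimuthal averages of $x^2$, $\partial^2F$, and $y\,\partial F$ on the unit sphere are $(1-z^2)/2$, $0$, and $\tilde K(1-z^2)/2$. The average of $u$ is therefore
\begin{equation}
\bar u=-\tilde B\left[(p-3)(1-z^2)+2z^2\right].
\end{equation}
Since $\bar u-u$ has zero average, there is a real polynomial $f$ with $4U\partial f=\bar u-u$ on the sphere. By rule (i), only the $U$ term of $\Ld$ raises the order in $\hat m$. Hence $\Ld\{\hat m,\hat f\}=4U\hat m(\partial\hat f)\hat m+O_1$. Using $\hat x^2+\hat y^2+\hat z^2=1+1/S$, we see that $\hat V=\hat E^2+\{\hat m,\hat f\}$ satisfies Eq.~\eqref{quartic}.

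We next bound $\av{\hat x}$ from below by an entropy-balance argument (cf.~Ref.~\cite{Benatti88}), valid for any $\hat H$. Write the steady state as $\hat\rho=\sum_ip_i|i\rangle\langle i|$. Let $\hat L_k$ be the three jump operators of Eq.~\eqref{master} with their rates absorbed, and put $w_{ij}=\sum_k|\langle i|\hat L_k|j\rangle|^2$. Stationarity gives $\sum_jw_{ij}p_j=\sum_jw_{ji}p_i$. It follows that $\sum w_{ij}p_j\ln(p_i/p_j)=0$, where only pairs with $p_i,p_j>0$ carry weight. From $\ln t\le2(\sqrt t-1)$, we get $\sum w_{ij}\sqrt{p_ip_j}\ge\sum w_{ij}p_j$, or
\begin{equation}
\sum_{ij}w_{ij}(\sqrt{p_i}-\sqrt{p_j})^2\le\sum_{ij}w_{ij}(p_i-p_j).
\end{equation}
The two sides equal $\sum_k\|[\hat L_k,\sqrt{\hat\rho}]\|_2^2$ and $\sum_k\av{[\hat L_k,\hat L_k^\dagger]}$, where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. With $\sigma_1=\|\partial\sqrt{\hat\rho}\|_2$ and $\sigma_2=\|\delta\sqrt{\hat\rho}\|_2$, this reads
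\begin{equation}
A\sigma_1^2+B\sigma_2^2\le2\Gamma g\av{\hat x}.
\label{entropy}
\end{equation}

For Hermitian $\hat O$, the Cauchy-Schwarz inequality gives $|\av{\partial\hat O}|\le2\sigma_1\av{\hat O^2}^{1/2}$ and $|\av{\delta\hat O}|\le2\sigma_2\av{\hat O^2}^{1/2}$. We apply these bounds to the identity
\begin{equation}
\partial\{\hat x,\hat y\}+2\delta\{\hat m,\hat x\}=6\hat z^2-2-2/S.
\end{equation}
Let $\Delta^2=\av{\hat m^2}\le S^2/6$. Since $\|\{\hat x,\hat y\}\|\le2$ and $\{\hat m,\hat x\}=2\hat x\hat m+i\hat y$, we obtain $1\le4\sigma_1+4(2\Delta+1)\sigma_2$. Combining this with Eq.~\eqref{entropy} gives
\begin{equation}
\av{\hat x}\ge\frac1{32\Gamma g}\left[\frac1A+\frac{(2\Delta+1)^2}B\right]^{-1}.
\label{contrast}
\end{equation}

\section{Lyapunov operator for the lattice\label{app_lat}}

On $\Sigma$, we write $\alpha_j=|\alpha_j|e^{-i\phi_j}$ and $z_j=|\alpha_j|^2-1$. We extend $\sH$ to $\Sigma$ by $v\cdot\sH v=\sum_{\langle i,j\rangle}\mathrm{Re}(\alpha_i^*\alpha_j)(v_i-v_j)^2$. Rule (i) gives $\Ld\hat f=\widehat{\mathcal L_{\rm cl}f}+O_{-1}$, where $\mathcal L_{\rm cl}$ generates the Stratonovich equation
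\begin{align}
d\alpha_j=&\ \Big[\frac b2\sum_{k\sim j}(z_k-z_j)\alpha_k+ia\,y_j\alpha_j\Big]dt\nonumber\\
&-i\sqrt A\,\alpha_j\circ dw_j,
\label{sde}
\end{align}
with independent Wiener processes $w_j$. Since $\delta_i\hat m_j=-\hat\sH_{ij}$, we similarly find
\begin{gather}
\Ld(\hat m\cdot\hat\sP\hat m)=\hat m\cdot\widehat{\cT\sP}\,\hat m+O_1,\label{LP}\\
\cT\sP=\mathcal L_{\rm cl}\sP-b(\sH\sP+\sP\sH).\nonumber
\end{gather}
This reduces to Eq.~\eqref{TP} at $z=0$. We use Eq.~\eqref{sde} only as a tool to construct $\sP$. It implies $\dot z=-b\sH z$. Hence $z_t=\Phi_tz_0$, where $\dot\Phi_t=-b\sH\Phi_t$ and $\Phi_0=1$, and $\mathcal L_{\rm cl}(z\cdot\sP z)=z\cdot(\cT\sP)z$. In the variables $e^{i\sqrt Aw_j}\alpha_j$, Eq.~\eqref{sde} is an ordinary differential equation. On bounded time intervals, its solution is continuous in the path $w$. It is also smooth in the initial point, with derivatives bounded uniformly in $w$.

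We first consider small $z$. On the torus $z=0$, the Feynman-Kac formula gives $\sP_1=\int_0^\infty\mathbb E\,\Phi_t^T\Phi_t\,dt$, so $\sP_1$ is positive definite. The function $V_0=z\cdot\sP_1(\phi)z$ is then comparable to $|z|^2$, and $\mathcal L_{\rm cl}V_0=-|z|^2+O(|z|^3)$. Choose $r_0<1$ so that $\mathcal L_{\rm cl}V_0\le-|z|^2/2$ for $|z|\le r_0$, and let $\tau$ be the exit time from this region. Dynkin's formula gives
\begin{equation}
\mathbb E\int_0^\tau|z_t|^2dt\le C|z_0|^2,\quad\mathrm{Prob}(\tau<\infty)\le C|z_0|^2.
\label{dynkin}
\end{equation}
Fix $r_1<r_0$ so that this probability is at most $1/2$ for $|z_0|\le r_1$.

Next, we show that the region $|z|<r_1$ is reached from any point. Consider a path $w$ that rotates all $\alpha_j$ onto the non-negative real axis at $t=0$ and then stays constant. The $\alpha_j$ remain non-negative, and
\begin{equation}
\frac d{dt}|z|^2=-2b\sum_{\langle j,k\rangle}\alpha_j\alpha_k(z_j-z_k)^2\le0.
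\end{equation}
Every term of this sum vanishes on the limit set of the trajectory, which is invariant. An empty site next to an occupied one has $\dot\alpha_j>0$ and would immediately make a term non-zero. On the limit set, all sites are therefore occupied and $z=0$. The initial rotation can be approximated by a fast continuous ramp, and every neighborhood of a continuous path has positive Wiener measure. By compactness of $\Sigma$, the region $|z|<r_1$ is reached within a fixed time with a probability bounded below. Its mean hitting time is thus bounded.

Let $u_T(\alpha)=\mathbb E\int_0^T|z_t|^2dt$. The strong Markov property and Eq.~\eqref{dynkin} give $\sup u_T\le C+\frac12\sup u_T$. Using Eq.~\eqref{dynkin} again, we get $u_T\le C_0|z|^2$ with $C_0$ independent of $T$. We set $T=2C_0$ and
\begin{equation}
\sP=\mathbb E\int_0^T(1-t/T)\,\Phi_t^T\Phi_t\,dt.
\end{equation}
This matrix is smooth, phase invariant, and positive definite on $\Sigma$. Integration by parts in $t$ shows that
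\begin{equation}
z\cdot(\cT\sP)z=-|z|^2+u_T/T\le-|z|^2/2.
\end{equation}
Letting $z\to0$ along any direction, we see that $\cT\sP\le-1/2$ on the torus.

It follows that $\cT\sP-\omega(|z|^2-zz^T)$ is negative definite on all of $\Sigma$ for a large constant $\omega$. Otherwise, letting $\omega\to\infty$ and using compactness, we would find a point and a unit vector $v$ with $v\cdot(\cT\sP)v\ge0$ and either $z=0$ or $v\parallel z$. Both cases have just been excluded. The strict inequalities survive when $\sP$ is approximated in the $C^2$ norm by a phase-invariant polynomial. The $\omega$ term does not contribute to Eq.~\eqref{LP}, because the $\hat m_i=\bar n\hat z_i$ commute. For $\hat V=\hat m\cdot\hat\sP\hat m$, rules (ii) and (iii) now give
\begin{equation}
\Ld\hat V\le C-\kappa\hat Q,\qquad\hat Q/C\le\hat V\le C\hat Q.
\label{latlyap}
\end{equation}
Equation \eqref{latdecay} follows by Gronwall's inequality.

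\section{Phase distribution and number fluctuations at large filling\label{app_limit}}

Throughout this appendix $U=0$, and $M=2$ covers Sec.~\ref{sec_two}. Take any initial states and times $t_N\ge(2/\kappa)\ln N$, and consider the Husimi distributions $\langle\alpha|\hat\rho(t_N+t)|\alpha\rangle d\alpha$ for $t\le0$. By Eq.~\eqref{toeplitz} and $\Ld\hat f=\widehat{\mathcal L_{\rm cl}f}+O_{-1}$, every subsequence has a further subsequence that converges to a weak solution of the Fokker-Planck equation of Eq.~\eqref{sde}. By Eq.~\eqref{latdecay}, this solution is supported on $z=0$. There, the generator is $(A/2)\nabla^2+a\nabla X\cdot\nabla$. This is a non-degenerate diffusion on a torus, which converges to $\mu$ uniformly in the initial distribution. A solution that exists for all $t\le0$ must therefore equal $\mu$, and Eq.~\eqref{coh} follows. The same argument applies to any sequence of steady states with bounded $\av{\hat Q}$, whether or not Eq.~\eqref{twist} holds.

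We now take such a sequence with $K=K_2=0$ and with $N$ fixed modulo $M$. The bound on $\av{\hat Q}$ ensures that a subsequence, written in the basis $|m\rangle$, converges in trace norm to a state $\hat\rho_\infty$ with finite $\av{\hat Q}_\infty$. The matrix elements of $\hat a_i^\dagger\hat a_j/\bar n$ tend to those of $e^{i(\phi_i-\phi_j)}$, with $\hat m_i=-i\partial/\partial\phi_i$. This is the rotor representation used for two modes in Ref.~\cite{Barberena24}. Let $\Ld_\infty$ be the generator with these replacements. Then $\av{\Ld_\infty\hat O}_\infty=0$ for every $\hat O$ with finitely many non-zero matrix elements.

This relation extends to any $\hat O$ that is quadratic in $\hat m$, with trigonometric polynomials as coefficients. To see this, multiply $\hat O$ on both sides by a smooth cutoff function of $\hat m/R$. The resulting matrix is banded. Its elements are $O(1+|m|^2)$, and their first differences along the diagonals are $O(1+|m|)$, uniformly in $R$. Since $\delta_i$ takes such differences, its image under $\Ld_\infty$ has elements $O(1+|m|^2)$. Dominated convergence then allows $R\to\infty$.

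We apply this to $\hat O=\hat d^\dagger\cdot\sP\hat d$, where $\hat d_i=\hat m_i-i\beta y_i/2$. The operators $\hat d_i$ annihilate the normalized function $\psi\propto e^{\beta X/2}$. Both $\hat O$ and $\Ld_\infty\hat O$ are symmetric differential operators with real coefficients. Such an operator of order at most one is a multiplication operator. Comparing the second-order parts, we therefore have
\begin{equation}
\Ld_\infty\hat O=\hat d^\dagger\cdot(\cT\sP)\hat d+f_0(\phi)
\end{equation}
for some function $f_0$. This identity does not depend on the boundary conditions, so we can find $\int f_0\,d\mu$ by taking its expectation value in $\psi$. As $\hat O\psi=0$, only the terms $\hat L_k^\dagger\hat O\hat L_k$ of the generator contribute. The commutators of $\hat d_i$ with $\hat c_j$, $\hat c_j^\dagger$, and $\hat m_j$ equal $\sH_{ij}$ times $\beta/2-g$, $\beta/2+g$, and $\beta/2$. The squares of these factors, weighted by the three rates, add up to $s=B-ab/A$. Since the phases in $\hat\rho_\infty$ have the distribution $\mu$, we obtain the sum rule
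\begin{equation}
-\av{\hat d^\dagger\cdot(\cT\sP)\hat d}_\infty=s\int\trace(\sH\sP\sH)\,d\mu.
\label{sumrule}
\end{equation}
It extends to smooth $\sP$ by $C^2$ approximation.

We assume Eq.~\eqref{twist} from here on. The difference $\hat m\cdot\sR\hat m-\hat d^\dagger\cdot\sR\hat d$ is again a function of the phases. Its average is $\langle\psi|\hat m\cdot\sR\hat m|\psi\rangle=(\beta/4)\int\trace(\sR\sH)d\mu$. Equation \eqref{sumrule} with $\sP=\sP_\sR$ then shows that $\av{\hat m\cdot\sR\hat m}_\infty$ equals the right-hand side of Eq.~\eqref{cov}.

It remains to check that no part of the second moment escapes to infinity. By Eq.~\eqref{latlyap}, the banded operators $\hat Z_N=C-\kappa\hat Q-\Ld\hat V$ are non-negative. Thus, for any finite matrix $\hat F$,
\begin{equation}
\av{\hat Z_N}_N\ge2\,\mathrm{Re}\,\trace(\hat F^\dagger\hat Z_N\sqrt{\hat\rho_N})-\trace(\hat F^\dagger\hat Z_N\hat F).
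\end{equation}
Letting $N\to\infty$ and then taking truncations $\hat F\to\sqrt{\hat\rho_\infty}$ gives $\liminf\av{\hat Z_N}_N\ge\av{\hat Z_\infty}_\infty$. The term $\Ld\hat V$ has zero mean on both sides, so $\limsup\av{\hat Q}_N\le\av{\hat Q}_\infty$. Hence all second moments converge, and Eq.~\eqref{cov} is proved.

Finally, we derive Eq.~\eqref{uniform}. All constants below depend only on the rates and the largest coordination number. With $\|v\|_\sL^2=\int v\cdot\sL v\,d\mu$, we claim that
\begin{equation}
\|v\|_\sL^2\le Cq(v).
\label{coercive}
\end{equation}
Give each bond an orientation $(i,j)$, and let $c_{ij}=\cos(\phi_i-\phi_j)$ and $X_j=\sum_{k\sim j}c_{jk}$. With $e_i$ the unit vector of site $i$, define
\begin{equation}
v'=\sum_{(i,j)}(v_i-v_j)\,c_{ij}\,e^{-\beta X_j}e_i.
\end{equation}
Then $\|v'\|+\|\nabla v'\|\le C(\|v\|_\sL+\|\nabla v\|)$, and
\begin{equation}
v'\cdot\sH v=\sum_{(i,j)}\sum_{k\sim i}(v_i-v_j)(v_i-v_k)\,c_{ij}c_{ik}\,e^{-\beta X_j}.
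\end{equation}
The density of $e^{-\beta X_j}d\mu$ does not depend on $\phi_j$. The product $c_{ij}c_{ik}$ equals $\delta_{jk}/2$ plus the $\phi_j$ derivative of a bounded periodic function. Integrating by parts in $\phi_j$, we find
\begin{equation}
\int v'\cdot\sH v\,d\mu\ge\kappa\|v\|_\sL^2-C\|v\|_\sL\|\nabla v\|.
\end{equation}
By Eq.~\eqref{qpos}, $q$ is non-negative on all $\mathbb R^M$-valued fields, and $\|\nabla v\|^2\le Cq(v)$. The Cauchy-Schwarz inequality for $q$ therefore bounds the left-hand side by $C\sqrt{q(v)}\,(\|v'\|+\|\nabla v'\|)$. Together, these estimates give $\|v\|_\sL^2\le C\sqrt{q(v)}\,[\|v\|_\sL+\sqrt{q(v)}]$, which implies Eq.~\eqref{coercive}.

For a matrix, let $\|\cdot\|_\sL^2$ be the sum over its columns, and put $\varrho^2=\trace(\sR\sL^{-1}\sR)$. Equation \eqref{coercive} gives
\begin{equation}
\|\sP_\sR\|_\sL^2\le C\int\trace(\sP_\sR\sR)\,d\mu\le C\varrho\,\|\sP_\sR\|_\sL.
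\end{equation}
We also have $\|\sH\|_\sL^2\le CM$ and $|u\cdot\sH v|^2\le(u\cdot\sL u)(v\cdot\sL v)$. The two terms of Eq.~\eqref{cov} are thus at most $C\varrho\|\sH\|_\sL$ and $C\|\sH\|_\sL\|\sP_\sR\|_\sL$. Both are bounded by $C\varrho\sqrt M$, which proves Eq.~\eqref{uniform}.

\end{document}
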